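\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{say}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\textit{QED}}

\newcommand{\g}{\mathfrak g}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
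\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Tensor product theorem beyond low height]{The tensor product theorem for Hitchin pairs\\ beyond low height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the semistability and polystability theorems of Balaji and Parameswaran for Hitchin pairs on a curve in characteristic $p$ to heights up to $2p-2$, by taking account of the rank of the subpair. In a tensor product of semistable Hitchin pairs of ranks $r_1$ and $r_2$, a subpair of rank $r_3$ cannot destabilize if $\sum_{i=1}^3\min(r_i,p)\le 2p+1$. For polystable factors, a subpair of the same slope splits off if this inequality holds with $r_3+1$ in place of $r_3$. Both bounds are optimal for all ranks and all primes. We also determine, by a finite test, exactly which ranks occur for destabilizing subpairs.
\end{abstract}

\maketitle
{\small\tableofcontents}

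\section{Introduction}

Fix an algebraically closed field $k$, a smooth projective curve $X$ over $k$ and a vector bundle $\fU$ on $X$. A Hitchin pair is a vector bundle $V$ with a Higgs field $\theta:V\to V\otimes\fU$. For the usual Higgs bundles over $\mathbb C$, the work of Hitchin and Simpson shows that tensor products preserve semistability and polystability (\cite{simpson}). In characteristic $p>0$, which we assume from now on, both statements need restrictions.

For bundles without Higgs field, Ilangovan, Mehta and Parameswaran (\cite{imp}), building on Ramanan and Ramanathan (\cite{rr}), proved that representations of \emph{low height}, that is of height less than $p$, preserve semistability. Balaji and Parameswaran (\cite{bp}) extended this to Hitchin pairs. Their main theorem says that the tensor product of two semistable pairs with trivial determinants is semistable if the ranks satisfy $r_1+r_2\le p+1$. They also proved that a stable principal Hitchin pair has a polystable associated pair, provided $p$ exceeds the separability indices of all exterior powers of the representation. Sheng and Wang (\cite{sw}) used the Higgs--de Rham flows of \cite{lsz} to extend the tensor product theorem to parabolic $\lambda$--connections, under the same bound on the ranks. This is also the bound in the semisimplicity theorems of Serre (\cite{serre}) and Deligne (\cite{deligne}); see \cite{bdp} for general reductive groups.

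Beyond this bound the tensor product can be unstable. Our purpose is to find how much of the two theorems survives. It turns out that the low height condition is the extreme case of an inequality in which the rank of a subpair enters on the same footing as the ranks of the factors.

\begin{theorem}\label{A}
Let $V_1,\dots,V_n$ be semistable Hitchin pairs of ranks $r_1,\dots,r_n$ and of arbitrary degrees. Put $V=V_1\otimes\dots\otimes V_n$ and
\[
D=\sum_{i=1}^n\big(\min(r_i,p)-1\big).
\]
Let $W\subset V$ be a non-zero subpair of rank at most $s$.
\begin{enumerate}
\item If $D+\min(s,p)<2p$, then $\mu(W)\le\mu(V)$.
\item If $D+\min(s+1,p)<2p$, the $V_i$ are polystable and $\mu(W)=\mu(V)$, then $W$ is polystable and is a direct summand of the Hitchin pair $V$.
\end{enumerate}
For every $(p,r_1,\dots,r_n,s)$ violating one of these inequalities, the corresponding statement is false on every curve of genus at least $2$, with $\fU=\Omega^1_X$.
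\end{theorem}

When $D<p$ there is no restriction on $s$. Then (1) gives the tensor product theorem of \cite{bp}, and (2) gives polystability under the same bound. For two factors, (1) applies whenever $r_1+r_2+s\le 2p+1$ and (2) whenever $r_1+r_2+s\le 2p$. If $r_1,r_2\ge2$ and $r_1+r_2\ge p+2$, the least possible rank of a destabilizing subpair is exactly $2p+2-\min(r_1,p)-\min(r_2,p)$.

For a general structure group the height $\hgt(M)$, recalled in \ref{goodfacts}, replaces $D$.

\begin{theorem}\label{B}
Let $G$ be a connected reductive group, and let $M$ be a $G$--module with a Weyl filtration, on which the connected centre acts by scalars. Let $(E,\theta)$ be a semistable $G$--Hitchin pair and $W\subset E(M)$ a non-zero subpair of rank at most $s$.
\begin{enumerate}
\item If $\hgt(M)+\min(s,p)<2p$, then $\mu(W)\le\mu(E(M))$.
\item If $\hgt(M)+\min(s+1,p)<2p$, $(E,\theta)$ is polystable and $\mu(W)=\mu(E(M))$, then $W$ is polystable and is a direct summand of $E(M)$.
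\end{enumerate}
\end{theorem}

The Weyl filtration exists automatically if $\hgt(M)<p$, and the hypothesis cannot be dropped in general (Remark \ref{weylneeded}). In particular the separability indices in \cite[Theorem 1.2]{bp} can be replaced by $\hgt(M)$. The proof of (2) also extends the theorems of Serre and Deligne to the larger range (Corollary \ref{groups}).

Theorem \ref{A} concerns all ranks up to $s$ together. The following result treats each rank separately, with no condition on $p$. Here $J_a$ is the stable pair of rank $a$ built from one Jordan block, as in \ref{models}.

\begin{theorem}\label{C} {\rm (Theorem \ref{exact})}
A destabilizing subpair of rank exactly $s$ occurs in some tensor product of semistable Hitchin pairs of ranks $r_1,\dots,r_n$ if and only if one occurs when every factor is a direct sum of pairs $J_a$ with $a\le p$.
\end{theorem}

The set of such ranks can have gaps. For $p=11$ and $(r_1,r_2)=(3,10)$ it is $\{11,12,18,19\}$.

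We comment on the method. As in \cite{rr} and \cite{bp}, the difficulty is to show that the Kempf--Rousseau parabolic of a generically unstable section is rational and compatible with the Higgs field. In characteristic zero, \cite{bp} does this by mapping to one of Bogomolov's models (\cite{bogo}), and remarks that in characteristic $p$ this route would require primes far above the height. We show that the route works whenever the relevant coordinate ring has a good filtration, and that such filtrations exist up to height $2p-2$. For the second point we compare the Koszul and de Rham complexes, a device due to Franjou, Lannes and Schwartz in functor cohomology (\cite{fls}). Good filtrations also give an equivariant splitting of the tautological sequence over invariant affine open subsets of a Grassmannian. This splitting takes the place of the slice theorem used in \cite{bp}.

Section 2 fixes conventions. Section 3 reduces the slope inequality to a statement about stabilizers. Section 4 constructs the good filtrations, and Section 5 applies them to Bogomolov's models and to semistability. Polystability is treated in Section 6. The last section contains the counterexamples and the proof of Theorem \ref{C}.

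\section{Hitchin pairs and their generic fibres}

\begin{say}{\bf Notation.}
Throughout, $K=k(X)$ and $G$ is a connected reductive group over $k$, with Lie algebra $\g$, derived group $G'$ and maximal central torus $Z$. We fix a maximal torus $T$ and a system of positive roots. A finite dimensional $G$--module is \emph{homogeneous} if $Z$ acts on it through one character. A \emph{cone} in a module is a reduced closed subscheme stable under $G$ and under scalars.

A \emph{subpair} of a Hitchin pair is a subbundle preserved by the Higgs field. Semistability, stability and polystability are defined by the slopes $\mu=\deg/\mathrm{rank}$ of subpairs. Tensor products carry the field $\theta_1\otimes1+1\otimes\theta_2$. The integrability condition $\theta\wedge\theta=0$ holds in our examples and is not needed in the proofs.
\end{say}

\begin{say}{\bf Principal Hitchin pairs.}
A \emph{$G$--Hitchin pair} is a principal $G$--bundle $E$ with a section $\theta$ of $E(\g)\otimes\fU$. It gives a Hitchin pair $E(M)$ for each $G$--module $M$, compatibly with tensor products; this is the description used in \cite{bp}. A reduction $E_H$ to a subgroup $H$ is a \emph{Higgs reduction} if $\theta$ is a section of $E_H(\Lie H)\otimes\fU$.

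The pair is \emph{semistable} (resp.\ \emph{stable}) if $\deg E_P(\chi)\le0$ (resp.\ $<0$) for every Higgs reduction to a parabolic subgroup $P$ and every non-trivial dominant character $\chi$ of $P$ which is trivial on $Z$. It is \emph{polystable} if it has a stable Higgs reduction $E_L$ to a Levi subgroup $L$, possibly $G$ itself, such that $\deg E_L(\chi)=0$ for all characters $\chi$ of $L$ trivial on $Z$. For $G=\prod GL(r_i)$, each of these properties means that all the corresponding pairs $V_i$ have it.
\end{say}

\begin{say}\label{generic}{\bf The generic fibre.}
By the theorem of Steinberg and Borel--Springer (\cite[8.6]{bs}), $E$ is trivial over $K$. After trivializing $E$ and $\fU$ over $K$, the field $\theta$ becomes a finite family of elements of $\g\otimes K$, which we call its \emph{components}. A point $gP\in(G/P)(K)$ extends uniquely to a reduction of $E$ to $P$ over $X$. This is a Higgs reduction precisely when the components of $\theta$ lie in $\Lie(gPg^{-1})$.
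\end{say}

\section{Instability and degrees}

\begin{say}\label{kempf}{\bf The Kempf--Rousseau parabolic.}
Let $M$ be a homogeneous $G$--module. We work for the moment over an algebraically closed field $k'\supset k$. By a 1-PS we mean a rational multiple of a cocharacter of $G'$. For commuting 1-PS's put $(\lambda,\gamma)=\sum_\alpha\langle\alpha,\lambda\rangle\langle\alpha,\gamma\rangle$, the sum being over the roots of a maximal torus containing both, and let $\|\lambda\|^2=(\lambda,\lambda)$.

A 1-PS $\lambda$ defines gradings $M=\bigoplus M_i$ and $\g=\bigoplus\g_i$, and a parabolic subgroup $P_\lambda\subset G$ with Lie algebra $\g_{\ge0}$. The form $(\lambda,\cdot)$ defines a dominant rational character $\chi_\lambda$ of $P_\lambda$, trivial on $Z$. We also regard it as a rational character of the opposite group $P_{-\lambda}$. For $v\neq0$ in $M$, let $m(v,\lambda)$ be the least $i$ such that $v$ has a non-zero component in $M_i$, and call that component $v_\lambda$. A cone containing $v$ contains $v_\lambda$.

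The vector $v$ is \emph{unstable} if $m(v,\lambda)>0$ for some $\lambda$. Otherwise it is \emph{semistable}, and some homogeneous $G'$--invariant polynomial of positive degree does not vanish at $v$. For $v$ unstable, we call $\lambda$ \emph{optimal} if it maximizes $m(v,\lambda)/\|\lambda\|$ and is scaled so that $m(v,\lambda)=\|\lambda\|^2$. We use the following results of Kempf and Rousseau (\cite{kempf}) and of Ramanan--Ramanathan (\cite[Proposition 1.9]{rr}).
\begin{enumerate}
\item[(a)] Optimal 1-PS's exist, and all define the same parabolic subgroup $P(v)$. Every maximal torus of $P(v)$ contains one.
\item[(b)] An element of $G(k')$ which preserves the line $k'v$ lies in $P(v)$.
\item[(c)] If $\lambda$ is optimal for $v$, then it is optimal for $v_\lambda$.
\end{enumerate}
\end{say}

The next lemma is a form of \cite[Proposition 1.12]{rr}. We need the polynomial on all of $M$, and obtain it by the shifting argument of Mumford's appendix to \cite{ness}.

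\begin{lemma}\label{semiinv}
Let $\lambda$ be optimal for the unstable vector $v$.
\begin{enumerate}
\item If $\gamma$ commutes with $\lambda$, then $m(v_\lambda,\gamma)\le(\lambda,\gamma)$.
\item There is a homogeneous polynomial $f$ on $M$, of some degree $n>0$, such that $f(v_\lambda)\ne0$ and $f(gw)=(n\chi_\lambda)(g)f(w)$ for all $g\in P_{-\lambda}\cap G'$ and $w\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small rational $t>0$, optimality gives
\[
\|\lambda\|^2+t\,m(v_\lambda,\gamma)=m(v,\lambda+t\gamma)\le\|\lambda\|\,\|\lambda+t\gamma\|.
\]
Comparing derivatives at $t=0$ proves (1).

Choose $e>0$ with $e\chi_\lambda$ integral. Let $u$ be a lowest weight vector, of weight $-e\chi_\lambda$, in a simple $G'$--module; its line is stable under $P_{-\lambda}\cap G'$. The vector $z=v_\lambda^{\otimes e}\otimes u$ is fixed by $\lambda$. If $z$ were unstable, then by (a) and (b) it would have an optimal 1-PS $\gamma$ commuting with $\lambda$. This is impossible, since $m(z,\gamma)=e\,m(v_\lambda,\gamma)-e(\lambda,\gamma)\le0$ by (1). So $F(z)\ne0$ for a homogeneous invariant $F$ of positive degree. Take $f(w)=F(w^{\otimes e}\otimes u)$.
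\end{proof}

\begin{definition}
A cone $C\subset M$ has \emph{property} (S) if, for every algebraically closed $k'\supset k$ and every unstable $v\in C(k')$, each $y\in\g\otimes k'$ with $yv\in k'v$ lies in $\Lie P(v)$.
\end{definition}

\begin{proposition}\label{degree}
Let $C\subset M$ be a cone with property {\rm(S)}, let $(E,\theta)$ be semistable, and let $N\subset E(M)$ be a subpair of rank one contained in $E(C)$. Then
\[
\deg N\le\mu(E(M)).
\]
If $(E,\theta)$ is stable and equality holds, then some homogeneous $G'$--invariant polynomial of positive degree is non-zero on every fibre of $N$.
\end{proposition}

\begin{proof}
Let $v\in C(K)$ span the generic fibre of $N$. Write $\eta$ for the rational character $\det_M/\dim M$ of $G$, so that $\deg E(\eta)=\mu(E(M))$.

Suppose first that $v$ is semistable over $\overline K$. Choose a homogeneous $G'$--invariant $f$ of degree $n>0$, defined over $k$, with $f(v)\ne0$. It defines a non-zero map $N^{\otimes n}\to E(n\eta)$. This gives the inequality, and in the case of equality the map is an isomorphism.

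Now suppose that $v$ is unstable. We must prove the inequality, and show that it is strict if $(E,\theta)$ is stable.

\smallskip\noindent\emph{Rationality of the parabolic.}
The group $P(v)$ corresponds to a point $z\in(G/P)(\overline K)$, for a standard parabolic $P$. By its uniqueness, $z$ is fixed by $\mathrm{Aut}(\overline K/K)$. Hence it is defined over $K_j=K^{1/p^j}$ for some $j$, which we take minimal. Since $G\to G/P$ is Zariski locally trivial, $z=gP$ with $g\in G(K_j)$. Put $w=g^{-1}v$. Then $P(w)=P$, so $w$ has an optimal 1-PS $\lambda$ in $T$. Let $a=m(w,\lambda)$.

Assume $j>0$, and let $\partial$ be a $k$--derivation of $K_j$ with kernel $K_{j-1}$. Put $y=g^{-1}\partial g\in\g\otimes K_j$. As $\partial v=0$ and the grading is defined over $k$,
\[
yw=-\partial w\in M_{\ge a}\otimes K_j .
\]
If $y\notin\Lie P$, its lowest component has negative weight and therefore kills $w_\lambda$. This contradicts (S), because $P(w_\lambda)=P$. Thus $y\in\Lie P$. This says that $\partial$ kills the coordinates of $z$ in an affine chart, so $z$ is defined over $K_{j-1}$, against the choice of $j$. Hence $j=0$.

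\smallskip\noindent\emph{The degree estimate.}
The components of $\theta$ preserve $Kv$. By (S) and \ref{generic}, $z$ defines a Higgs reduction $E_P$. We have $N\subset E_P(M_{\ge a})$. Take $f$ for $(w,\lambda)$ as in Lemma \ref{semiinv}. We may choose it over $k$, since the space of polynomials of the given degree and transformation law is defined over $k$. Its restriction to $M_a=M_{\ge a}/M_{>a}$, on which $P$ acts through its Levi quotient, transforms by the character $n(\chi_\lambda+\eta)$. We get a non-zero map $N^{\otimes n}\to E_P(n\chi_\lambda+n\eta)$, whence
\[
\deg N\le\deg E_P(\chi_\lambda)+\mu(E(M)).
\]
The first term on the right is at most $0$, and is negative if $(E,\theta)$ is stable.
\end{proof}

\section{Good filtrations up to height $2p-2$}

\begin{say}\label{goodfacts}{\bf Recollections.}
For a dominant weight $\omega$ let $L(\omega)$, $\Delta(\omega)$ and $\nabla(\omega)$ be the simple, Weyl and dual Weyl modules. A module is \emph{good} if it has a filtration with quotients $\nabla(\omega)$, and has a \emph{Weyl filtration} if its dual is good. A graded algebra is good if each graded piece is. Following Friedlander and Parshall (\cite{fp}), let $\delta(U)$ be the least $d\ge0$ such that $\Ext^j_G(\Delta(\omega),U)=0$ for all $j>d$ and all $\omega$.

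We use the following theorems, due to Cline--Parshall--Scott--van der Kallen, Donkin and Mathieu (\cite[II.4.13, 4.16, 4.21, 4.24]{jantzen}). A module $U$ is good if and only if $\delta(U)=0$. Tensor products of good modules are good, and so are their restrictions to $G'$ and to Levi subgroups. Consequently a good module has $H^1(G',U)=0$, and $\delta(U\otimes U')\le\delta(U')$ for $U$ good. Direct summands of good modules, and their quotients by good submodules, are good.

The \emph{height} $\hgt(U)$ is the maximum of $\sum_{\alpha>0}\langle\omega,\alpha^\vee\rangle$ over the weights $\omega$ of $U$. It is additive in tensor products and unchanged by duality. The standard module of $GL(r)$ has height $r-1$. A module of height less than $p$ is a direct sum of simple Weyl modules (\cite{serre}, \cite{imp}).
\end{say}

\begin{lemma}\label{twist}
For every finite dimensional module $U$, the number $\delta(U)$ is finite, and the Frobenius twist satisfies $\delta(U^{(1)})\le\hgt(U)$.
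\end{lemma}

\begin{proof}
Let $\rho$ be half the sum of the positive roots. For $\omega$ dominant put
\[
d(\omega)=\sum_{\alpha>0}\Big(\big\lceil\langle\omega+\rho,\alpha^\vee\rangle/p\big\rceil-1\Big)\ \ge\ d(0).
\]
By the strong linkage principle, every composition factor $L(\omega')$ of $\nabla(\omega)/L(\omega)$ has $d(\omega')<d(\omega)$ (\cite[II.6.6 and 6.13; see also II.6.20]{jantzen}). Induction gives $\delta(L(\omega))\le d(\omega)-d(0)$. The composition factors of $U^{(1)}$ are the $L(p\omega)$, with $L(\omega)$ a composition factor of $U$, and $d(p\omega)-d(0)=\sum_{\alpha>0}\langle\omega,\alpha^\vee\rangle$.
\end{proof}

Andersen and Jantzen (\cite{aj}) used the Koszul complex to show that $\Sym U$ is good when all $\wedge^nU$ are good. In our range the exterior powers need not be good, but the de Rham complex bounds their defect.

\begin{proposition}\label{koszul}
Let $U$ be a good module with $\hgt(U)\le2p-2$, and put $c=\max(\hgt(U)-p+1,0)$. Then for all $n\ge0$ the module $\Sym^nU$ is good and
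\[
\delta(\wedge^nU)\le c\,\lfloor n/p\rfloor .
\]
\end{proposition}

\begin{proof}
We use induction on $n$, the cases $n\le1$ being clear. Let $n\ge2$, and write $\Omega^i_n=\Sym^{n-i}U\otimes\wedge^iU$. Since $c\le p-1$, the induction hypothesis gives
\begin{equation}\label{middle}
\delta(\Omega^i_n)\le c\,\lfloor i/p\rfloor\le i-1\qquad(0<i<n).
\end{equation}
Put $a=\delta(\Omega^0_n)$ and $b=\delta(\Omega^n_n)$.

The Koszul complex $0\to\Omega^n_n\to\dots\to\Omega^1_n\to\Omega^0_n\to0$ is exact. Hence, for a Weyl module $\Delta$, if $\Ext^a(\Delta,\Omega^0_n)\ne0$ then $\Ext^{a+i-1}(\Delta,\Omega^i_n)\neq0$ for some $i\ge1$. If $a>0$, then \eqref{middle} forces $i=n$. Thus
\begin{equation}\label{ab}
a>0\ \Longrightarrow\ b\ge a+n-1 .
\end{equation}

Next consider the de Rham complex $0\to\Omega^0_n\to\dots\to\Omega^n_n\to0$. By Cartier's theorem it is exact if $p\nmid n$. If $n=pm$, its cohomology is $H^i\simeq(\Omega^i_m)^{(1)}$ for $0\le i\le m$ and zero otherwise, equivariantly for $GL(U)$ (\cite[Theorem 4.1]{fs}). Lemma \ref{twist} gives $\delta(H^i)\le m\hgt(U)$.

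Suppose $b>0$, and choose $\Delta$ with $\Ext^b(\Delta,\Omega^n_n)\ne0$. In the spectral sequence $E_1^{ij}=\Ext^j(\Delta,\Omega^i_n)$ of the de Rham complex, either this term receives a non-zero differential, or it contributes to the hypercohomology in degree $n+b$. So one of the following holds:
\begin{enumerate}
\item[(i)] $\Ext^{b+n-i-1}(\Delta,\Omega^i_n)\ne0$ for some $i<n$;
\item[(ii)] $n=pm$ and $\Ext^{b+n-i}(\Delta,H^i)\ne0$ for some $i\le m$.
\end{enumerate}
In case (i), $i=0$ would give $a\ge b+n-1$, contradicting \eqref{ab}. So $i>0$, and $b\le c\lfloor n/p\rfloor$ by \eqref{middle}. In case (ii), $b\le m\hgt(U)+m-pm\le cm$. Therefore always $b\le c\lfloor n/p\rfloor\le n-1$, and \eqref{ab} shows that $a=0$.
\end{proof}

\begin{say}{\bf Schur modules.}
For a partition $\nu$, let $S_\nu U$ be the dual Weyl module of $GL(U)$ with highest weight $\nu$. It is zero if $\nu$ has more than $\dim U$ parts, and it is functorial in $U$.
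\end{say}

\begin{definition}
A $G$--module $M$ is \emph{$t$--good} if $S_\nu(M^*)$ is a good $G$--module for every partition $\nu$ with at most $t$ parts.
\end{definition}

This property passes to direct summands of $M$ and to Levi subgroups of $G$.

\begin{lemma}\label{cauchy}
$M$ is $t$--good if and only if $\Sym(M^*\otimes k^t)$ is good for $G\times GL(t)$.
\end{lemma}

\begin{proof}
Each graded piece of $R=\Sym(M^*\otimes k^t)$ has the Cauchy filtration, with quotients $S_\nu(M^*)\otimes S_\nu(k^t)$, one for each partition $\nu$ of the degree with at most $t$ parts (\cite{abw}). This proves ``only if''. It also shows that $\Ext^j_{GL(t)}(\Delta(\nu),R)$ is $S_\nu(M^*)$ for $j=0$ and vanishes for $j>0$. Hence
\[
\Ext^j_G\big(\Delta(\omega),S_\nu(M^*)\big)\simeq\Ext^j_{G\times GL(t)}\big(\Delta(\omega)\otimes\Delta(\nu),R\big),
\]
which proves the converse.
\end{proof}

\begin{theorem}\label{tgood}
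Let $t\ge1$.
\begin{enumerate}
\item If $M$ has a Weyl filtration and $\hgt(M)+\min(t,p)<2p$, then $M$ is $t$--good.
\item The module $k^{r_1}\otimes\dots\otimes k^{r_n}$ of $\prod GL(r_i)$ is $t$--good if $D+\min(t,p)<2p$, with $D$ as in Theorem \ref{A}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $U=M^*$. If $t\le p$, then $U\otimes k^t$ is a good $G\times GL(t)$--module of height $\hgt(M)+t-1\le2p-2$. Apply Proposition \ref{koszul} and Lemma \ref{cauchy}.

If $t>p$, then $\hgt(U)<p$, so all $\wedge^jU$ are good by Proposition \ref{koszul}. Let $\nu'$ be the partition conjugate to $\nu$. The module $\bigotimes_j\wedge^{\nu'_j}U$ is good both for $G$ and for $GL(U)$, and its highest weight $\nu$ has multiplicity one. It therefore maps onto $S_\nu U$, with kernel filtered by modules $S_\kappa U$ with $\kappa<\nu$. By induction on the dominance order, every $S_\nu U$ is good for $G$.

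(2) The hypothesis is symmetric in $r_1,\dots,r_n,t$. So is the conclusion, by Lemma \ref{cauchy}, since an automorphism of $GL(r)$ exchanges the standard module and its dual. We may thus assume that $t$ is the largest of these numbers. If all $r_i\le p$, the height is $D$ and (1) applies. Otherwise $t$ and some $r_i$ both exceed $p$. The hypothesis then forces $r_j=1$ for $j\ne i$, and the assertion is clear.
\end{proof}

\section{The Bogomolov model and semistability in char $p$}

Bogomolov's theorem maps an unstable vector equivariantly to a highest weight vector. In characteristic $p$ it matters which module this vector generates. The highest weight line of a simple module may have a non-reduced stabilizer, while that of a Weyl module does not. A good filtration lets us arrive in a Weyl module.

\begin{theorem}\label{model}
Let $C$ be a cone in a homogeneous module $M$, and suppose that $k[C]$ is good. Then for every unstable $v\in C(k')$, the scheme-theoretic stabilizer of the line $k'v$ is contained in $P(v)$. In particular $C$ has property {\rm(S)}.
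\end{theorem}

\begin{proof}
We may assume $k'=k$. Since $Z\times G'\to G$ is faithfully flat and $Z$ acts by scalars, we may also assume $G=G'$. After conjugating $v$, let $\lambda$ be an optimal 1-PS which lies in $T$ and is dominant. Take $f$ of degree $n$ as in Lemma \ref{semiinv}, and put $\chi=n\chi_\lambda$. For the dual norm on weights, $\|\chi\|=n\|\lambda\|$.

Recall that $\Ext^1_G(\nabla(\omega),\nabla(\omega'))\ne0$ implies $\omega>\omega'$, and hence $\|\omega\|>\|\omega'\|$. So a good filtration of $k[C]_n$ can be arranged by increasing norm of the highest weights, with any order among weights of equal norm. Let $B$ be the step made up of the factors $\nabla(\omega)$ with $\|\omega\|\le\|\chi\|$. Every non-zero submodule of $k[C]_n/B$ has a weight of norm greater than $\|\chi\|$. On the other hand $f$ is a lowest weight vector of weight $-\chi$, so all weights of the submodule it generates have norm at most $\|\chi\|$. Hence $f\in B$.

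Evaluation defines a $G$--morphism
\[
\Phi:C\longrightarrow B^*,
\]
homogeneous of degree $n$, and $\Phi(v_\lambda)\ne0$ because $f(v_\lambda)\ne0$. By equivariance and homogeneity, the lowest $\lambda$--component of $\Phi(v)$ is $\Phi(v_\lambda)$, of weight $n\|\lambda\|^2$. But every weight $\omega$ of $B^*$ satisfies
\[
\langle\omega,\lambda\rangle\le\|\chi\|\,\|\lambda\|=n\|\lambda\|^2,
\]
with equality only for $\omega=\chi$. Thus $\Phi(v)$ is a non-zero vector of $T$--weight $\chi$.

Dualizing our filtration, we see that $B^*$ has a submodule $\Delta(\chi)^{\oplus m}$ which contains its whole $\chi$--weight space. So $\Phi(v)$ is a highest weight vector of a copy of $\Delta(\chi)$. The map from $G/P_\lambda$ to the space of lines in $\Delta(\chi)$ is given by the complete linear system of an ample line bundle, and is a closed immersion (\cite[II.8.5]{jantzen}). The stabilizer scheme of $k\,\Phi(v)$ is therefore $P_\lambda=P(v)$. It contains the stabilizer scheme of $kv$, since $\Phi$ is equivariant and homogeneous.
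\end{proof}

\begin{say}{\bf Subpairs of given rank.}
Let $C_s\subset\wedge^sM$ be the cone over the Grassmannian of $s$--dimensional subspaces of $M$. The degree $n$ part of $k[C_s]$ is $S_{(n,\dots,n)}(M^*)$, where the partition has $s$ parts. So Theorem \ref{model} applies to $C_s$ whenever $M$ is homogeneous and $s$--good.
\end{say}

\begin{theorem}\label{ss}
Let $M$ be homogeneous and $s$--good, and let $(E,\theta)$ be semistable. Then $\mu(W)\le\mu(E(M))$ for every non-zero subpair $W\subset E(M)$ of rank at most $s$.
\end{theorem}

\begin{proof}
We may assume that $W$ has rank $s$. Then $\det W$ is a subpair of $E(\wedge^sM)$ contained in $E(C_s)$. By Theorem \ref{model} and Proposition \ref{degree},
\[
\deg W\le\mu(E(\wedge^sM))=s\,\mu(E(M)).\qedhere
\]
\end{proof}

Together with Theorem \ref{tgood}, this proves part (1) of Theorems \ref{A} and \ref{B}.

\section{Polystability and splitting of subpairs}

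\begin{proposition}\label{projector}
Let $M$ be homogeneous and $(s+1)$--good, with $0<s<\dim M$. Let $Y$ be the Grassmannian of $s$--dimensional subspaces of $M$, let $f\in H^0(Y,\cO(n))^{G'}$ with $n>0$, and let $Y_f$ be the open set $f\ne0$. Then there is a $G$--equivariant morphism
\[
\pi:Y_f\longrightarrow\End(M)
\]
which assigns to each subspace a projector onto that subspace.
\end{proposition}

\begin{proof}
Replacing $f$ by its square, we may assume $n\ge2$. The tautological sequence $0\to\cS\to M\otimes\cO_Y\to\cQ\to0$ gives
\[
0\to\cQ^*\otimes\cS(n)\to M^*\otimes\cS(n)\to\cS^*\otimes\cS(n)\to0 .
\]
We have $\cS(n)=\wedge^{s-1}\cS^*\otimes(\det\cS^*)^{n-1}$. Hence $\cQ^*\otimes\cS(n)$ is the direct image of the line bundle on the full flag variety attached to the dominant weight
\[
\nu=(\underbrace{n,\dots,n}_{s-1},\,n-1,\,1,\,0,\dots,0)
\]
of $GL(M^*)$. Its space of sections is $S_\nu(M^*)$, and its higher cohomology is zero by Kempf's vanishing theorem (\cite[II.4.5]{jantzen}). We obtain an exact sequence
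\[
0\to S_\nu(M^*)\to H^0(Y,M^*\otimes\cS(n))\to H^0(Y,\cS^*\otimes\cS(n))\to0 .
\]
Since $\nu$ has $s+1$ parts, $H^1(G',S_\nu(M^*))=0$. So $f\cdot\mathrm{id}_{\cS}$ lifts to a $G'$--invariant map $\sigma:M\otimes\cO_Y\to\cS(n)$. The torus $Z$ acts on $\sigma$ and on $f$ by the same character. Thus $\pi=\sigma/f$ is a $G$--equivariant retraction of $M\otimes\cO$ onto $\cS$ over $Y_f$.
\end{proof}

\begin{theorem}\label{ps}
Let $M$ be homogeneous and $(s+1)$--good, and let $(E,\theta)$ be polystable. Then every subpair $W\subset E(M)$ of rank at most $s$ and slope $\mu=\mu(E(M))$ is polystable, and is a direct summand of $E(M)$.
\end{theorem}

\begin{proof}
\emph{Splitting when $(E,\theta)$ is stable.} We may assume that $W$ has rank $s<\dim M$. Apply the last assertion of Proposition \ref{degree} to $\det W$. It gives an invariant $f$ such that the section of $E(Y)$ defined by $W$ lies in $E(Y_f)$ over the whole of $X$. Composing with $\pi$, we get an idempotent endomorphism $\pi_W$ of the bundle $E(M)$ with image $W$.

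Let $y$ be a component of $\theta$. The point $1+\epsilon y$ of $G(K[\epsilon]/(\epsilon^2))$ fixes the point $W_K$ of $Y_f$. By equivariance it fixes $\pi(W_K)$, which means that $y$ commutes with $\pi_W$. So $\ker\pi_W$ is a subpair complementary to $W$.

\smallskip\noindent\emph{The general case.} Let $E_L$ be a stable Levi reduction as in the definition of polystability. Decompose $M=\bigoplus M_\zeta$ under the maximal central torus of $L$. Each $M_\zeta$ is a homogeneous $(s+1)$--good $L$--module, and each $E_L(M_\zeta)$ has slope $\mu$.

Suppose first that $W$ is stable, and choose $\zeta$ such that $W\to E_L(M_\zeta)$ is non-zero. The saturation of the image has slope at most $\mu$ by Theorem \ref{ss}. Since $W$ is stable of slope $\mu$, the map is an isomorphism onto a subpair. By the first case it has a retraction, and hence so does $W\subset E(M)$.

In general $W$ is semistable by Theorem \ref{ss}, and contains a stable subpair $W_1$ of slope $\mu$. Write $E(M)=W_1\oplus V'$, so that $W=W_1\oplus(W\cap V')$. By induction on the rank, $W\cap V'$ is zero, or is polystable and a direct summand of $E(M)$, hence of $V'$. The theorem follows.
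\end{proof}

Together with Theorem \ref{tgood}, this proves part (2) of Theorems \ref{A} and \ref{B}. The same argument applies to representations. For $D<p$ the next statement recovers the theorem of Serre (\cite{serre}) for groups and of Deligne (\cite{deligne}) for group schemes over $k$.

\begin{corollary}\label{groups}
Let $U_1,\dots,U_n$ be semisimple representations, of dimensions $r_1,\dots,r_n$, of an affine group scheme $\Gamma$ over $k$. If $D+\min(s+1,p)<2p$, then every subrepresentation $W\subset U_1\otimes\dots\otimes U_n$ of dimension at most $s$ is semisimple and a direct summand.
\end{corollary}

\begin{proof}
As in the last proof, we reduce to the case where the $U_i$ are simple and $W$ is a proper subspace of dimension $s$. Then $\Gamma\to G=\prod GL(U_i)$ factors through no proper parabolic subgroup. By Theorems \ref{tgood} and \ref{model}, the Pl\"ucker vector of $W$ is semistable. So $W\in Y_f$ for some $f$, and the projector $\pi(W)$ commutes with $\Gamma$.
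\end{proof}

\section{Sharpness and the ranks of destabilizing subpairs}

\begin{say}\label{models}{\bf Pairs built from Jordan blocks.}
Let $A$ be a line bundle of positive degree on $X$ and take $\fU=A^2$. If the genus is at least $2$ we can arrange $\fU=\Omega^1_X$. To a graded vector space $R=\bigoplus R_w$ with an endomorphism $x$ of degree $2$, attach the Hitchin pair
\[
\cH(R)=\bigoplus_wR_w\otimes A^{-w},\qquad\theta=x .
\]
The functor $\cH$ respects direct sums and tensor products. If $\wt(R)=\sum_w w\dim R_w$, then $\deg\cH(R)=-\wt(R)\deg A$.

Let $B_a=k[t]/(t^a)$, with $t^j$ of weight $2j-a+1$ and with $x$ acting as multiplication by $t$. Put $J_a=\cH(B_a)$. Its determinant is trivial. Its subpairs come from the ideals of $B_a$, and the ideal of dimension $l$ has weight $l(a-l)$. So $J_a$ is stable.
\end{say}

\begin{say}{\bf End of the proof of Theorem \ref{A}.}
Choose integers $1\le a_i\le\min(r_i,p)$ with $d=\sum(a_i-1)\ge p$. The pairs $V_i=J_{a_i}\oplus\cO_X^{\,r_i-a_i}$ are polystable with trivial determinant. Their tensor product $V$ contains $\cH(R)$, where
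\[
R=k[t_1,\dots,t_n]/(t_1^{a_1},\dots,t_n^{a_n}),\qquad x=t_1+\dots+t_n .
\]
We have $x^p=0$. Also $x^{p-1}\ne0$, since $p-1\le d$ and the multinomial coefficients in $x^{p-1}$ are prime to $p$. The element $x^j$ has weight $2j-d$. For $1\le l\le p$, the span of $x^{p-l},\dots,x^{p-1}$ therefore gives a subpair $W_l\subset V$ of rank $l$ with
\[
\mu(W_l)=(d+l-2p+1)\deg A .
\]

Suppose $D+\min(s,p)\ge2p$. Then $D\ge p$, and we take $d=D$. The subpair $W_{\min(s,p)}$ has positive slope, so (1) fails.

Suppose $D+\min(s+1,p)\ge2p$. Take $d=\min(D,2p-2)\ge p$ and $l=2p-1-d$. Then $1\le l\le\min(s,p-1)$ and $\mu(W_l)=0$. Now $W_l$ is a proper subpair of $W_p$, which is indecomposable because its Higgs field has one Jordan block. So $W_l$ is not a direct summand of $V$, and (2) fails. \qed
\end{say}

The following is the precise form of Theorem \ref{C}.

\begin{theorem}\label{exact}
For positive integers $r_1,\dots,r_n$ and $s\le r_1\cdots r_n$, the following are equivalent.
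\begin{enumerate}
\item For all $X$ and $\fU$, and all semistable Hitchin pairs $V_i$ of rank $r_i$, every subpair of rank $s$ of $V=\bigotimes V_i$ has slope at most $\mu(V)$.
\item Whenever $U_i$ is an $r_i$--dimensional direct sum of blocks $B_a$ with $a\le p$, every graded $x$--stable subspace $R\subset\bigotimes U_i$ of dimension $s$ has $\wt(R)\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying $\cH$ shows that (1) implies (2). Assume (2). It then holds over every algebraically closed $k'\supset k$, since it says that certain closed subschemes of products of Grassmannians are empty. By Proposition \ref{degree}, it suffices to prove property (S) for $C_s\subset\wedge^sM$, where $G=\prod GL(r_i)$ and $M=\bigotimes k^{r_i}$.

Let $v\in C_s(k')$ be unstable, with optimal 1-PS $\lambda$. Suppose that $yv\in k'v$ and $y\notin\Lie P_\lambda$. The lowest component of $y$ has negative weight and kills $v_\lambda$. The same is true of its iterated $p$-th powers in $\g$. Let $x=(x_i)$ be the last of these which is non-zero. Then $x_i^p=0$ for all $i$, and $x$ preserves the subspace $R_0\subset M\otimes k'$ with Pl\"ucker vector $v_\lambda$.

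Since $x_i$ is homogeneous for $\lambda$, it has a Jordan basis of $\lambda$--weight vectors. The blocks have size at most $p$. Let $\tau$ be the cocharacter of $G'$ which grades each block like $B_a$; it commutes with $\lambda$. Along a block the weights of $\tau$ increase and have sum zero, while those of $\lambda$ decrease. On each factor our inner product is a positive multiple of the trace form. As $x\ne0$, we get $(\lambda,\tau)<0$.

The subspace $R=\lim_{t\to0}\tau(t)R_0$ is $\tau$--graded and $x$--stable, and $\wt(R)=m(v_\lambda,\tau)$. By Lemma \ref{semiinv}(1), $\wt(R)\le(\lambda,\tau)<0$. This contradicts (2).
\end{proof}

\begin{example}
Let $p=11$ and $(r_1,r_2)=(3,10)$. By Theorem \ref{A}, $J_a\otimes J_b$ is semistable if $a+b\le12$, so only $B_3\otimes B_{10}$ has to be tested. The tilting $SL(2)$--modules $\Sym^2\otimes\Sym^9$ and $(\Sym^1\otimes\Sym^{10})\oplus\Sym^7$ have the same character and are therefore isomorphic. Hence $B_3\otimes B_{10}$ is the sum of $B_8$ and two copies of $B_{11}$, with weights shifted by $-1$ and $+1$.

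Filtering by the blocks, we see that a graded $x$--stable subspace has the dimension and weight of a sum of such subspaces of the three blocks. These are $l_1+l_2+l_3$ and
\[
l_1(10-l_1)+l_2(8-l_2)+l_3(12-l_3),\qquad 0\le l_1,l_3\le11,\quad 0\le l_2\le8 .
\]
The weight is negative exactly when $l_1=11$, $l_3=0$ and $l_2\in\{0,1,7,8\}$. So the ranks of destabilizing subpairs are $11$, $12$, $18$ and $19$.
\end{example}

\begin{remark}\label{weylneeded}
Tensor products with all $r_i\le p$ have height $D$. Thus the inequalities of Theorem \ref{B} are the best possible in terms of $\hgt(M)$, $s$ and $p$. We do not claim that they are optimal for each individual representation. The Weyl filtration is needed already in height $p$ and for $s=1$: the Frobenius twist of the standard module of $SL(2)$ takes $J_2$ to $A^p\oplus A^{-p}$ with zero Higgs field.
\end{remark}

\begin{remark}
Applying Theorem \ref{A} to the duals $V_i^*$ gives the corresponding statements for quotient pairs of rank at most $s$.
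\end{remark}

\end{document}
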